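\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremi}{Theorem}
\newtheorem{corollaryi}[theoremi]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}{Fact}[theorem]

\newcommand{\hc}{\operatorname{hc}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Q}{\mathbb{Q}}
\numberwithin{equation}{section}

\begin{document}

\title[Counting Hamiltonian cycles by cutwidth]{Optimal bases for counting Hamiltonian cycles in graphs of small cutwidth}
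\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the complexity of counting Hamiltonian cycles depends on cutwidth. Given a layout of width $k$, they can be counted in time $5^k$ in undirected graphs and $3^k$ in directed graphs, up to polynomial factors. Both bases are optimal under the Strong Exponential Time Hypothesis. More precisely, either one can be lowered if and only if the base $2$ can be lowered for counting satisfying assignments of formulas of small pathwidth. The undirected bound holds already for simple cubic graphs. For these graphs the optimal base for pathwidth is therefore $5$, compared with $6$ for arbitrary graphs.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
Dynamic programming along a sequence of small cuts solves many hard problems on graphs in time $c^kN^{O(1)}$, where $k$ is the size of the cuts and $N$ is the size of the input. Since the work of Lokshtanov, Marx and Saurabh \cite{LMS}, the best possible base $c$ has been found for many problems, assuming the Strong Exponential Time Hypothesis (SETH) of \cite{IP}. For problems involving connectivity, the base is often governed by the rank of a matrix which records how partial solutions on the two sides of a cut fit together. The cuts may consist of vertices, which leads to \emph{pathwidth}, or of edges, which leads to \emph{cutwidth}. The definitions are recalled in Subsection \ref{SS:width}.

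For Hamiltonian cycles and pathwidth, both the decision problem and the counting problem are understood. Cygan, Kratsch and Nederlof \cite{CKN} found the base $2+\sqrt2$ for deciding, with a randomized algorithm, whether a Hamiltonian cycle exists. Bodlaender, Cygan, Kratsch and Nederlof \cite{BCKN} counted Hamiltonian cycles with base $6$. Curticapean, Lindzey and Nederlof \cite{CLN} proved that $6$ is optimal under SETH.

Pathwidth is at most cutwidth, so these algorithms apply to cutwidth as well, but the lower bounds do not carry over. The optimal dependence on cutwidth for Hamiltonicity was asked for in \cite{GJKM,BCHK}. Bojikian, Chekan and Kratsch \cite{BCK} settled the decision problem, for which the base is $1+\sqrt2$. Tight cutwidth bounds are also known for counting colorings and connected edge sets \cite{GMNS}. For counting Hamiltonian cycles, the results above place the base between $1+\sqrt2$ and $6$, and to our knowledge no better bounds were available. This paper closes the gap.

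We begin with the upper bounds, which are proved below as Theorem \ref{T:algo}.

\begin{theoremi}[Algorithms]\label{T1}
Given a graph with a layout of width $k$, its Hamiltonian cycles can be counted in deterministic time $5^kN^{O(1)}$. For directed graphs they can be counted in time $3^kN^{O(1)}$.
\end{theoremi}

Here is where the number $5$ comes from. An edge is either unused, or it carries one of two orientations and one of two colors. Cycles of the second color have weight $-1$, so all cycle covers cancel except those which consist of a single cycle through a root. This cancellation underlies the determinant--permanent formula of Goulden and Jackson \cite{GJ}, and such signed edge models are the mixed partition functions of Regts and Sevenster \cite{ReS}.

Our main result says that none of these states can be saved. Let $\kappa\in[0,1]$ be such that $2^\kappa$ is the optimal base for counting the satisfying assignments of a CNF formula, given with a path decomposition of its primal graph. SETH implies $\kappa=1$. The next statement appears below as Theorem \ref{T:main}.

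\begin{theoremi}[Optimal bases]\label{T2}
The optimal base for counting Hamiltonian cycles by cutwidth is $5^\kappa$ for undirected graphs, and it is the same for simple cubic graphs. For directed graphs it is $3^\kappa$. In particular, under SETH neither base in Theorem \ref{T1} can be replaced by a smaller constant.
\end{theoremi}

The equalities in Theorem \ref{T2} are unconditional. Equivalences of this type between problems of bounded width were developed by Iwata and Yoshida \cite{IY} and by Lampis \cite{La}. In graphs of maximum degree three, cutwidth and pathwidth differ by at most two. This gives the following consequence (Corollary \ref{C:cubic} below).

\begin{corollaryi}[Cubic graphs]\label{C3}
On graphs of maximum degree three, Hamiltonian cycles can be counted in time $5^wN^{O(1)}$, given a path decomposition of width $w$. The optimal base for this problem is $5^\kappa$, also on simple cubic graphs.
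\end{corollaryi}

The lower bounds rest on two known rank computations, one from \cite{CLN} and one due to Raz and Spieker \cite{RS}, see Theorem \ref{T:ranks}. We also use the idea of \cite{CLN} of carrying information across a cut by building the inverse of a connectivity matrix into the graph. In our reduction the information is carried by bundles of edges. One further path visits all the gadgets and carries the state of a finite automaton. This automaton also keeps track of the signs of the inverse matrix, so the reduction is deterministic and needs no modular arithmetic. The construction is given in Section \ref{S:networks}, and it is turned into a cubic graph in Section \ref{S:cubic}.

We do not settle the corresponding question for treewidth. There W{\l}odarczyk \cite{W} obtained the base $2^\omega+2$, where $\omega$ is the exponent of matrix multiplication. This meets the lower bound $6$ only if $\omega=2$.

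\section{Preliminaries}
This section fixes the terminology and states the two results that we use without proof. It also introduces an intermediate problem through which all our reductions pass.

\subsection{Layouts and bases}\label{SS:width}
Graphs are finite and have no loops. They may have parallel edges unless they are called simple. We write $\hc(G)$ for the number of Hamiltonian cycles of $G$, regarded as sets of edges. In a directed graph the cycles must follow the orientation.

A \emph{layout} of $G$ is a numbering $1,\dots,n$ of its vertices. Its $i$th \emph{cut} is the set of edges with one end in $\{1,\dots,i\}$ and the other end outside this set. Its \emph{width} is the largest size of a cut. For directed graphs, the arcs in both directions are counted. The cutwidth of $G$ is the least width of a layout.

A \emph{path decomposition} is a sequence of sets of vertices, called bags. Each vertex lies in a nonempty interval of bags, and the two ends of each edge lie in a common bag. The width is the largest size of a bag minus one. Every clique is contained in a bag. The \emph{primal graph} of a CNF formula has the variables as vertices, two being adjacent if they occur in a common clause.

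\begin{definition}[Optimal base]
Consider a problem whose instances come with a layout or a path decomposition, of width $k$. Its \emph{optimal base} is the infimum of the numbers $c\ge1$ for which a deterministic algorithm solves it in time $c^kN^{O(1)}$, where $N$ is the size of the instance.
\end{definition}

\begin{notation}
We write $\#\varphi$ for the number of satisfying assignments of a CNF formula $\varphi$. We let $2^\kappa$ be the optimal base for computing $\#\varphi$ from a path decomposition of the primal graph.
\end{notation}

Dynamic programming gives $\kappa\le1$. One bag containing all the variables is a path decomposition, so SETH implies $\kappa=1$.

\subsection{Connectivity matrices}
A \emph{matching} of a set is a family of disjoint pairs of its elements. The union of two matchings is viewed as a multigraph, so a common pair gives a cycle of length two.

\begin{theorem}\label{T:ranks}\
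\begin{enumerate}
\item \textup{(\cite{CLN})} For even $j\ge2$, consider the matrix indexed by the perfect matchings of $\{1,\dots,j\}$, whose entry is $1$ if the union of the two matchings is a single cycle and $0$ otherwise. Its rank over $\Q$ is at least $4^j/p(j)$, for a fixed polynomial $p$ with positive coefficients.
\item \textup{(\cite{RS})} For $j\ge1$, the analogous matrix indexed by the perfect matchings of the complete bipartite graph $K_{j,j}$ has rank $\binom{2j-2}{j-1}$ over $\Q$.
\end{enumerate}
\end{theorem}

\begin{definition}[The matrices $H_b$ and $\vec H_b$]
Let $b=2a\ge2$. The matrix $H_b$ is indexed by the nonempty matchings of $\{1,\dots,b\}$. Its entry $H_b(\mu,\nu)$ is $1$ if $\mu$ and $\nu$ cover the same elements and $\mu\cup\nu$ is a single cycle, and $0$ otherwise. The submatrix $\vec H_b$ is indexed by the matchings in which every pair has one element in $\{1,\dots,a\}$ and one in $\{a+1,\dots,b\}$.
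\end{definition}

\begin{lemma}\label{L:rank}
Over $\Q$ one has
$$\rk H_b\ge\frac{5^b}{2p(b)}\qquad\text{and}\qquad\rk\vec H_b\ge\frac{(3^{a}-1)^2}{2b^2}.$$
\end{lemma}
\begin{proof}
Both matrices are block diagonal, with one block for each covered set. By Theorem \ref{T:ranks}(1),
$$p(b)\rk H_b\ge\sum_{j\ge2\text{ even}}\binom bj4^j=\frac{5^b+3^b}2-1\ge\frac{5^b}2.$$
For $1\le j\le a$ we have $\binom{2j-2}{j-1}\ge4^{j-1}/(2j-1)\ge4^j/(4b)$. Theorem \ref{T:ranks}(2) and the Cauchy--Schwarz inequality give
$$\rk\vec H_b=\sum_{j=1}^a\binom aj^2\binom{2j-2}{j-1}\ge\frac1{4ab}\Bigl(\sum_{j=1}^a\binom aj2^j\Bigr)^2=\frac{(3^a-1)^2}{2b^2}.$$
\end{proof}

\subsection{Register programs}
\begin{definition}[Program]
Let $\Sigma$ and $S$ be finite sets, each with a distinguished element $0$. A \emph{program} $P$ with alphabet $\Sigma$, control set $S$ and $r\ge1$ registers is a nonempty sequence of \emph{gates} $(i_1,A_1),\dots,(i_T,A_T)$. Here $i_t\in\{1,\dots,r\}$, and $A_t$ is a square matrix indexed by $S\times\Sigma$ with entries in $\{-1,0,1\}$.

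A \emph{run} is a sequence $(s_t,X_t)\in S\times\Sigma^r$, $0\le t\le T$, such that:
\begin{enumerate}
\item all the coordinates are $0$ for $t=0$ and for $t=T$,
\item $X_{t-1}$ and $X_t$ agree outside the coordinate $i_t$.
\end{enumerate}
The \emph{value} of $P$ is
$$\val(P)=\sum_{\text{runs}}\ \prod_{t=1}^TA_t\bigl((s_{t-1},X_{t-1}[i_t]),(s_t,X_t[i_t])\bigr).$$
\end{definition}

Thus a gate acts on the control and on one register. We describe gates by listing their transitions. A listed transition has weight $1$ unless another weight is given, and all other transitions have weight $0$. A gate described as acting only on the control leaves the first register unchanged. In all complexity statements, $\Sigma$ and $S$ are fixed.

\begin{lemma}\label{L:eval}
The value of a program can be computed in time $|\Sigma|^r(r+T)^{O(1)}$.
\end{lemma}
\begin{proof}
For each $t$, tabulate the total weight of the partial runs which end in each element of $S\times\Sigma^r$. An entry of one table is a signed sum of at most $|S||\Sigma|$ entries of the previous table. Hence all the entries have $O(T)$ bits.
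\end{proof}

\begin{remark}[Grouping]\label{R:group}
Let $g\ge1$. After adding unused registers, we may group the registers $g$ at a time. This gives a program with the same value, with alphabet $\Sigma^g$ and $\lceil r/g\rceil$ registers.
\end{remark}

The next two lemmas translate between formulas and programs.

\begin{lemma}\label{L:SATtoP}
Given a CNF formula $\varphi$ with a path decomposition of width $w$, one can construct in polynomial time a program of value $\#\varphi$ with $\Sigma=S=\{0,1\}$ and $w+1$ registers.
\end{lemma}
\begin{proof}
Go through the bags in order, beginning and ending with the empty set. Between two bags, remove the old variables before inserting the new ones. An inserted variable is given a free register, to which we apply the transitions $0\to0$ and $0\to1$. When the variable is removed, we apply $0\to0$ and $1\to0$. These gates do not change the control.

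Each clause is tested once, at a bag containing its variables. For each of its literals, a gate sets the control to $1$ if the literal is true and leaves it unchanged otherwise. A final gate acts on the control, with the single transition $1\to0$. The runs of nonzero weight correspond bijectively to the satisfying assignments, and each has weight $1$.
\end{proof}

\begin{lemma}\label{L:PtoSAT}
Given a program $P$, one can construct in polynomial time CNF formulas $\varphi_+$ and $\varphi_-$, with path decompositions of width at most $r\lceil\log_2|\Sigma|\rceil+O(1)$, such that $\val(P)=\#\varphi_+-\#\varphi_-$.
\end{lemma}
\begin{proof}
Encode $\Sigma$ injectively by $\lceil\log_2|\Sigma|\rceil$ bits, and encode $S\times\{\pm1\}$ injectively by $O(1)$ bits. Introduce variables for the initial content of each register, for the content written by each gate, and for a pair $(s_t,\sigma_t)\in S\times\{\pm1\}$ at each time $0\le t\le T$.

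We require that all the codes be valid, that the initial and final contents and controls be $0$, and that $\sigma_0=1$. For each gate we require that the relevant entry of $A_t$ be equal to $\sigma_{t-1}\sigma_t$. In $\varphi_\pm$ we also require $\sigma_T=\pm1$. Each of these conditions involves $O(1)$ variables and can be written in CNF without new variables. Then $\#\varphi_\pm$ is the number of runs of weight $\pm1$.

The $t$th bag consists of the variables for the contents of all the registers just before gate $t$, for the content written by this gate, and for $(s_{t-1},\sigma_{t-1})$ and $(s_t,\sigma_t)$. These bags form a path decomposition of the stated width.
\end{proof}

\section{A model with five states}
In this section $G$ has at least three vertices and at least one edge. Its vertices are identified with $1,\dots,n$ by a layout of width $k$.

\subsection{Colored cycle covers}
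\begin{definition}[Colored cover]
A \emph{colored cover} of $G$ is a set of edges, each with an orientation and a color in $\{0,1\}$, such that:
\begin{enumerate}
\item every vertex has exactly one incoming and one outgoing edge, and these have the same color, which is called the color of the vertex,
\item the vertex $1$ has color $0$.
\end{enumerate}
If $G$ is directed, the orientations must be those of $G$. The \emph{sign} of a colored cover is $(-1)^\ell$, where $\ell$ is the number of its cycles of color $1$.
\end{definition}

So an edge has five possible states in the undirected case, and three in the directed case.

\begin{lemma}\label{L:cancel}
The sum of the signs of the colored covers is $2\hc(G)$ if $G$ is undirected, and $\hc(G)$ if $G$ is directed.
\end{lemma}
\begin{proof}
Fix the edges and their orientations, and sum over the colors. Every cycle which avoids the vertex $1$ contributes a factor $1-1=0$. What remains are the oriented Hamiltonian cycles, each counted once.
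\end{proof}

Two oriented edges $u\to u'$ and $v\to v'$ are \emph{inverted} if $(u-v)(u'-v')<0$.

\begin{lemma}[Locality of the sign]\label{L:sign}\
\begin{enumerate}
\item The sign of a colored cover is $(-1)^{f+I}$, where $f$ is the number of vertices of color $1$ and $I$ is the number of inverted pairs of edges of color $1$.
\item Two inverted edges belong to a common cut.
\end{enumerate}
\end{lemma}
\begin{proof}
The edges of color $1$ define a permutation of the $f$ vertices of color $1$. It has $\ell$ cycles and $I$ inversions, so $(-1)^{f-\ell}=(-1)^I$. This proves (1).

For (2), assume that $u<v$ and $v'<u'$. Then $\min(u,u')<\max(v,v')$ and $\min(v,v')<\max(u,u')$. Since there are no loops, both minima are smaller than both maxima. Hence both edges lie in the $i$th cut, where $i$ is the larger of the two minima.
\end{proof}

\subsection{The algorithm}
\begin{proposition}\label{P:GtoP}
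One can construct in polynomial time a program with $k$ registers and a fixed control set, whose value is the sum in Lemma \ref{L:cancel}. Its alphabet has five elements if $G$ is undirected, and three elements if $G$ is directed.
\end{proposition}
\begin{proof}
The alphabet is the set of states of an edge, where $0$ means unused. The control consists of a \emph{buffer}, which holds an element of the alphabet, and two \emph{slots}. Each slot is empty or holds a color. The slots record the incoming and the outgoing edge of the current vertex. The control is $0$ when the buffer is $0$ and both slots are empty.

To \emph{record} a used edge means to put its color in the slot determined by its orientation. The transition has weight $0$ if this slot is already full. Recording an unused edge does nothing. For $v=1,\dots,n$ the program performs the following steps.
\begin{enumerate}
\item For each edge joining $v$ to an earlier vertex, record its state, reset its register to $0$, and free the register.
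\item For each edge $e$ joining $v$ to a later vertex, take a free register. Write an arbitrary state of $e$ in this register and in the buffer, and record it. Next, for each other edge $e'$ which holds a register, apply a diagonal gate to that register. Its weight is $-1$ if the buffer and the register say that $e$ and $e'$ both have color $1$ and are inverted, and it is $1$ otherwise. Then reset the buffer to $0$.
\item Require the two slots to hold the same color $c$, with $c=0$ if $v=1$. Empty them, with weight $(-1)^c$.
\end{enumerate}
At every moment, the edges holding a register form a subset of a cut. So $k$ registers are enough. The runs of nonzero weight correspond bijectively to the colored covers.

Step (3) contributes the factor $(-1)^f$. Step (2) examines each pair of edges at most once. It examines every pair lying in a common cut, because the first edge of the pair still holds its register when the second one receives a register. By Lemma \ref{L:sign}, the weight of a run is the sign of the corresponding cover.
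\end{proof}

Together with Lemma \ref{L:eval}, this proves the upper bounds.

\begin{theorem}\label{T:algo}
Given a layout of width $k$, the number $\hc(G)$ can be computed in time $5^kN^{O(1)}$ if $G$ is undirected, and in time $3^kN^{O(1)}$ if $G$ is directed.
\end{theorem}

\section{Networks}\label{S:networks}
We now go in the opposite direction and express the value of a program by numbers of Hamiltonian cycles. As a first step we allow vertices which can be traversed several times, in prescribed ways.

\subsection{Hamiltonian selections}
\begin{definition}[Network]
A \emph{network} $\Gamma$ is a graph, whose vertices and edges are called \emph{nodes} and \emph{links}, together with a finite list of \emph{options} at each node. An option is a nonempty matching of the set of links at the node. The same matching may occur several times in a list. The \emph{size} of a node is its degree plus the length of its list.

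A network is \emph{directed} if its links are oriented and every pair of every option consists of a link entering the node and a link leaving it.
\end{definition}

\begin{definition}[Hamiltonian selection]
A \emph{selection} is a choice of one entry in the list of each node. It is \emph{consistent} if every link is matched at both of its ends or at neither. In this case the chosen pairs join the matched links into closed curves. The selection is \emph{Hamiltonian} if it is consistent and there is exactly one closed curve. We write $h(\Gamma)$ for the number of Hamiltonian selections.
\end{definition}

\subsection{Simulation of a program}
\begin{proposition}\label{P:PtoN}
Fix a control set $S$, an even $b$, and $g\ge1$ with $2^g\le\rk H_b$. There are integers $D\ne0$ and $c$ with the following property. Given a program $P$ with alphabet $\{0,1\}^g$, control set $S$ and $r$ registers, one can construct in polynomial time an integer $m$ and two networks $\Gamma_+$ and $\Gamma_-$ such that
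$$h(\Gamma_+)-h(\Gamma_-)=D^m\val(P).$$
The networks have at least $m$ nodes, all of size at most $c$, and they come with layouts of width at most $rb+c$. If $2^g\le\rk\vec H_b$, they can be taken to be directed.
\end{proposition}
\begin{proof}
Put $\Sigma=\{0,1\}^g$. Choose matchings $\mu_x$ and $\nu_y$, for $x,y\in\Sigma$, such that the matrix $F(x,y)=H_b(\mu_x,\nu_y)$ is invertible. Let $D$ be its determinant and $F'$ its adjugate, so that
\begin{equation}\label{E:adj}
\sum_{y\in\Sigma}F(x',y)F'(y,x)=D\,\delta_{x',x}.
\end{equation}
Mark one pair in each $\mu_x$. These data do not depend on $P$.

By adding an identity gate we may assume that $T\ge2$. For a gate $t$, let $t^-$ and $t^+$ be the previous and the next gate acting on the same register, when they exist. Let $m$ be the number of gates $t$ for which $t^+$ exists. Fix a sign $\varepsilon$.

\smallskip
{\bf Step 1: the links.} The nodes of $\Gamma_\varepsilon$ are $1,\dots,T$, in this order. There are two kinds of links.
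\begin{itemize}
\item If $t^+$ exists, a \emph{bundle} of $b$ links, numbered $1,\dots,b$, joins $t$ to $t^+$.
\item For $t<T$, the nodes $t$ and $t+1$ are joined by $2|S|$ \emph{spine links}, labeled by $S\times\{\pm1\}$. One more spine link goes from $T$ to $1$. It is given the label $(0,\varepsilon)$ at the node $T$ and the label $(0,1)$ at the node $1$.
\end{itemize}
A cut meets at most one bundle for each register. So the layout has width at most $rb+2|S|+1$.

\smallskip
{\bf Step 2: the options.} The options at the node $t$ are indexed by the data
$$s,s'\in S,\qquad\sigma\in\{\pm1\},\qquad x,x',y\in\Sigma.$$
If $t^-$ does not exist, we omit $y$ and require $x=0$. If $t^+$ does not exist, we require $x'=0$. Put
$$W=F'(y,x)\,A_t\bigl((s,x),(s',x')\bigr),$$
where the first factor is omitted if $t^-$ does not exist. Discard the data with $W=0$, and let $\sigma'$ be the product of $\sigma$ and the sign of $W$.

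Let $e_{\rm in}$ be the spine link arriving at $t$ with label $(s,\sigma)$, and let $e_{\rm out}$ be the spine link leaving $t$ with label $(s',\sigma')$. Discard the data for which one of these links does not exist. This can only happen for $t=1$ or $t=T$.

For each remaining choice of data, the list of $t$ receives $|W|$ copies of the matching formed by the following pairs.
\begin{itemize}
\item If $t^-$ exists, take the pairs of $\nu_y$ in the bundle between $t^-$ and $t$.
\item If $t^+$ exists, take the pairs of $\mu_{x'}$ in the bundle between $t$ and $t^+$, but replace the marked pair $\{e,e'\}$ by $\{e_{\rm in},e\}$ and $\{e',e_{\rm out}\}$.
\item If $t^+$ does not exist, take the pair $\{e_{\rm in},e_{\rm out}\}$.
\end{itemize}
The size of a node is bounded in terms of $S$, $b$, $g$ and $F$.

\smallskip
{\bf Step 3: the count.} Consider a selection, and write its data at the node $t$ with the index $t$. It is consistent on the spine if and only if $(s'_t,\sigma'_t)=(s_{t+1},\sigma_{t+1})$ for all $t<T$. It is consistent on the bundle between $t$ and $t^+$ if and only if $\mu_{x'_t}$ and $\nu_{y_{t^+}}$ cover the same elements.

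For a consistent selection, one closed curve runs along the whole spine. At each bundle, this curve makes a detour along the cycle of $\mu_{x'_t}\cup\nu_{y_{t^+}}$ which contains the marked pair. Every other cycle of this union is a separate closed curve. So a selection is Hamiltonian if and only if it is consistent on the spine and $F(x'_t,y_{t^+})=1$ for every bundle.

The signs on the spine are determined by the other data, and $\sigma'_T$ is the sign of $W_1\cdots W_T$. This sign decides whether the data are counted by $\Gamma_+$ or by $\Gamma_-$. In that network they are counted $|W_1\cdots W_T|$ times. Hence
$$h(\Gamma_+)-h(\Gamma_-)=\sum\ \prod_{t=1}^TA_t\bigl((s_t,x_t),(s_{t+1},x'_t)\bigr)\prod_{t^+\text{ exists}}F(x'_t,y_{t^+})F'(y_{t^+},x_{t^+}).$$
The sum is over all $s_t,x_t,x'_t,y_t$ such that $s_1=s_{T+1}=0$, with $x_t=0$ if $t^-$ does not exist and $x'_t=0$ if $t^+$ does not exist.

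Sum first over the variables $y$. By Equation \eqref{E:adj}, this produces the factor $D^m$ and the conditions $x'_t=x_{t^+}$. The data satisfying these conditions are exactly the runs of $P$. So the sum equals $D^m\val(P)$.

\smallskip
{\bf Step 4: the directed case.} Choose the $\mu_x$ and $\nu_y$ among the indices of $\vec H_b$. Orient the spine cyclically. In each bundle, orient the first $b/2$ links from $t$ to $t^+$ and the others from $t^+$ to $t$. In the marked pair, let $e$ be the link leaving $t$. Then every pair consists of an entering link and a leaving link, and the count is unchanged.
\end{proof}

\section{From networks to cubic graphs}\label{S:cubic}
\subsection{Graphs with constraints}
\begin{definition}[Constraints]
A \emph{constrained graph} is a graph in which some edges are declared \emph{forced} and some pairs of distinct edges are declared \emph{exclusive}. A Hamiltonian cycle is \emph{admissible} if it contains every forced edge and exactly one edge of every exclusive pair.
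\end{definition}

The first lemma removes constraints. It uses the exclusive-or gadget of Garey, Johnson and Tarjan \cite{GJT}.

\begin{lemma}[Removing a constraint]\label{L:xor}
A constraint can be removed by adding at most twelve vertices, each of degree two or three. The degrees of the old vertices and the number of admissible cycles do not change.

In a directed graph, an exclusive pair can likewise be removed by adding twelve vertices, without changing the number of admissible cycles.
\end{lemma}
\begin{proof}
A forced edge is subdivided by one new vertex. For an exclusive pair $\{uu',vv'\}$, replace the two edges by the paths
$$u\,a_1a_2a_3a_4\,u'\qquad\text{and}\qquad v\,b_1b_2b_3b_4\,v',$$
and add the paths $a_im_ib_i$ for $1\le i\le4$. In both cases, any other constraint on a replaced edge is transferred to the first edge of the path replacing it.

A Hamiltonian cycle contains the four paths $a_im_ib_i$. So on the path from $u$ to $u'$ it uses either the edges $ua_1,a_2a_3,a_4u'$ or the edges $a_1a_2,a_3a_4$. The same alternative holds on the path from $v$ to $v'$. If it makes the same choice on both paths, it contains a cycle of length six, which is impossible. Hence it covers the twelve new vertices by the path
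$$u\,a_1m_1b_1\,b_2m_2a_2\,a_3m_3b_3\,b_4m_4a_4\,u',$$
or by the symmetric path from $v$ to $v'$. This gives the required bijection.

In the directed case, orient the two long paths like the arcs they replace, and use both orientations of the edges $a_im_i$ and $m_ib_i$. A Hamiltonian cycle must pass through $m_i$ from one of its neighbors to the other, and the same argument applies.
\end{proof}

\begin{lemma}[Lowering a degree]\label{L:fork}
In an undirected constrained graph, let $e$ and $e'$ be two edges at a vertex $v$ such that no admissible cycle contains both. Let $xy$ be a third edge, which lies in every admissible cycle and in no exclusive pair.

Then one can add nine vertices of degree three, and some constraints, so that $e$ and $e'$ are replaced at $v$ by a single edge $e_0$. The degrees of the other old vertices do not change. The admissible cycles of the two graphs are in bijection, and the new cycle contains $e_0$ if and only if the old one contains $e$ or $e'$.
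\end{lemma}
\begin{proof}
Add a pentagon $w_1w_2w_3w_4w_5$ and a square $q_1q_2q_3q_4$. Move the end $v$ of $e$ to $w_2$, and move the end $v$ of $e'$ to $w_3$. Delete $xy$ and add the edges
$$e_0=vw_1,\qquad xq_1,\qquad q_2w_4,\qquad q_3w_5,\qquad q_4y.$$
Declare the last four of these edges forced, and also the edge $w_2w_3$. Declare the pair $\{w_1w_2,q_2q_3\}$ exclusive.

Consider an admissible cycle of the new graph. Each vertex of the square has a forced edge leaving the square. So the cycle uses $q_1q_2$ and $q_3q_4$ if it contains $w_1w_2$, and it uses $q_2q_3$ and $q_4q_1$ otherwise.

Suppose that it does not contain $e'$. Then it contains $w_3w_4$, so it avoids $w_4w_5$, and so it contains $w_5w_1$. There are two cases.
\begin{enumerate}
\item If it does not contain $e$, then it contains $w_1w_2$ and avoids $e_0$. It covers the new vertices by the path $x\,q_1q_2w_4w_3w_2w_1w_5q_3q_4\,y$.
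\item If it contains $e$, then it avoids $w_1w_2$ and contains $e_0$. It covers the new vertices by the path $x\,q_1q_4\,y$ and by the path $v\,w_1w_5q_3q_2w_4w_3w_2$, which continues along $e$.
\end{enumerate}
Now suppose that it contains $e'$. Then it avoids $w_3w_4$, contains $w_4w_5$ and avoids $w_5w_1$. So it contains $e_0$ and $w_1w_2$, and it avoids $e$. This gives one more case.
\begin{enumerate}
\setcounter{enumi}{2}
\item It covers the new vertices by the path $x\,q_1q_2w_4w_5q_3q_4\,y$ and by the path $v\,w_1w_2w_3$, which continues along $e'$.
\end{enumerate}
In each case, suppressing the new vertices gives an admissible cycle of the old graph. Conversely, an admissible cycle of the old graph contains $xy$ and at most one of $e$ and $e'$. So it arises from exactly one of the three cases, in exactly one way.
\end{proof}

\subsection{Realization of a network}
\begin{proposition}\label{P:NtoG}
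For every $c$ there is $c'$ with the following property. Let $\Gamma$ be a network with a layout of width $k$, whose nodes have size at most $c$ and nonempty lists. One can construct in polynomial time an integer $d\ge0$ and a simple cubic graph $G$, with a layout of width at most $k+c'$, such that
$$\hc(G)=2^dh(\Gamma).$$
If $\Gamma$ is directed, one can also construct a directed graph $G$, with a layout of width at most $k+c'$, such that $\hc(G)=h(\Gamma)$.
\end{proposition}
\begin{proof}
We first build a constrained graph $G_1$, one node at a time. Consider a node with options $M_1,\dots,M_\ell$. For each link $e$ at this node, create a \emph{port} $u_e$ and attach $e$ to it. Add the vertices
$$p,\ f_0,\ f'_0,\ f_1,\ f'_1,\ \dots,\ f_\ell,\ f'_\ell,\ p'.$$
Add the single edges $pf_0$ and $f'_\ell p'$, and the single edges $f'_{j-1}f_j$ for $1\le j\le\ell$. Join $f_0$ to $f'_0$ by parallel edges $z_1,\dots,z_\ell$. For $1\le j\le\ell$, join $f_j$ to $f'_j$ by two parallel edges $t_j$ and $t'_j$.

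For each $j$, choose a pair $\{e,e'\}$ of $M_j$, and add a set $E_j$ of new edges consisting of:
\begin{itemize}
\item a path from $u_e$ to $p$ whose interior vertices are the ports of all the links not matched by $M_j$,
\item an edge from $p'$ to $u_{e'}$,
\item for every other pair of $M_j$, an edge between its two ports.
\end{itemize}
The sets $E_j$ are pairwise disjoint. For each $j$, the edge $t_j$ is declared to form an exclusive pair with $z_j$ and with every edge of $E_j$.

We use two facts about $G_1$, which are proved at the end.

\begin{fact}\label{F:bij}
The admissible cycles of $G_1$ are in bijection with the Hamiltonian selections of $\Gamma$.
\end{fact}

\begin{fact}\label{F:sides}
The edges at each vertex of $G_1$ can be divided into two nonempty \emph{sides}, so that every admissible cycle contains exactly one edge of each side. The edge $pf_0$ forms a side by itself at both of its ends.
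\end{fact}

If a vertex has degree at least four, one of its sides contains two edges. Apply Lemma \ref{L:fork} to these two edges, and take for $xy$ the edge $pf_0$ of the same node. In later applications at this node, take for $xy$ the edge $xq_1$ created by the previous application. The edge $e_0$ takes the place of the two edges in their side, so the sides keep their defining property. After a bounded number of applications at each node, all the degrees are two or three.

Next remove all the constraints by Lemma \ref{L:xor}. By Fact \ref{F:bij}, the resulting graph has $h(\Gamma)$ Hamiltonian cycles. Let $d$ be the number of its vertices of degree two.

Replace every vertex of degree three by a triangle, with one of the three edges attached to each corner. This does not change the number of Hamiltonian cycles. Replace every vertex of degree two by $K_4$ minus an edge, with the two edges attached to the two ends of the missing edge. Each such replacement doubles the number of Hamiltonian cycles. We obtain a simple cubic graph $G$ with $\hc(G)=2^dh(\Gamma)$.

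No link is involved in a constraint. So each node has become a subgraph of size bounded in terms of $c$, and the links are the only edges between these subgraphs. List the subgraphs one after another, in the order of the nodes. An edge in a cut of this layout either belongs to a fixed cut of $\Gamma$ or has an end in the one subgraph which is being cut. So the width is at most $k+c'$.

If $\Gamma$ is directed, orient the chain from $p$ to $p'$. Orient the paths of each $E_j$ away from the ports of entering links and towards the ports of leaving links, taking for $e$ the entering link of the chosen pair. The proof of Fact \ref{F:bij} is unchanged. It then suffices to remove the exclusive pairs by the directed case of Lemma \ref{L:xor}.

\smallskip
{\bf Proof of Fact \ref{F:bij}.} Exactly two edges leave each set $\{f_j,f'_j\}$. So a Hamiltonian cycle contains all the single edges of the chain from $p$ to $p'$, exactly one edge $z_j$, and exactly one edge of each pair $\{t_i,t'_i\}$.

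If the cycle is admissible, it contains $t_i$ precisely for $i\ne j$. Hence it contains all of $E_j$ and no edge of $E_i$ for $i\ne j$. The port $u_e$ has degree one in $E_j$ if $e$ is matched by $M_j$, and degree two otherwise. So the cycle contains the link $e$ if and only if $M_j$ matches it.

Thus the indices $j$ at the various nodes form a consistent selection, and this selection determines the cycle. Conversely, every consistent selection determines in this way a spanning subgraph with all degrees two which satisfies the constraints. Inside each node, the paths of this subgraph pair the links as $M_j$ does. So the subgraph is connected if and only if the selection is Hamiltonian.

\smallskip
{\bf Proof of Fact \ref{F:sides}.} At a port $u_e$, the first side consists of one edge from each set $E_j$. The second side consists of the link $e$ and the remaining edges. At each of the vertices $p$, $p'$, $f_j$ and $f'_j$, the first side is the single edge of the chain and the second side consists of the remaining edges. The description of the admissible cycles given above shows that they contain exactly one edge of each side.
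\end{proof}

\section{The optimal bases}
\subsection{Cutwidth}
\begin{theorem}\label{T:main}
The optimal base for computing $\hc(G)$ from a layout of $G$ is $5^\kappa$ for undirected graphs and for simple cubic graphs. It is $3^\kappa$ for directed graphs.
\end{theorem}
\begin{proof}
Put $q=5$ in the undirected case and $q=3$ in the directed case. Let $\beta$ be the optimal base in question.

We first show that $\beta\le q^\kappa$. Fix $\gamma>2^\kappa$ and $g\ge1$, and let $G$ have a layout of width $k$. By Proposition \ref{P:GtoP}, Remark \ref{R:group} and Lemma \ref{L:PtoSAT}, the computation of $\hc(G)$ reduces to counting the satisfying assignments of two formulas of width at most
$$\lceil k/g\rceil\,\lceil g\log_2q\rceil+O(1).$$
Hence $\beta\le\gamma^{\lceil g\log_2q\rceil/g}$. Letting $g\to\infty$ and $\gamma\to2^\kappa$, we get $\beta\le q^\kappa$.

For the reverse inequality, fix $\gamma>\beta$ and a large even $b$. Let $g$ be the integer part of $\log_2\rk H_b$ in the undirected case, and of $\log_2\rk\vec H_b$ in the directed case. By Lemma \ref{L:rank},
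\begin{equation}\label{E:limit}
\limsup_{b\to\infty}\frac bg\le\frac1{\log_2q}.
\end{equation}
Let $\varphi$ be a formula with a path decomposition of width $w$. By Lemma \ref{L:SATtoP} and Remark \ref{R:group}, the number $\#\varphi$ is the value of a program with alphabet $\{0,1\}^g$ and $\lceil(w+1)/g\rceil$ registers. Proposition \ref{P:PtoN} gives two networks such that
$$\#\varphi=D^{-m}\bigl(h(\Gamma_+)-h(\Gamma_-)\bigr).$$
A network with an empty list has no selections. For the other networks, Proposition \ref{P:NtoG} reduces the computation of $h(\Gamma_\pm)$ to that of $\hc(G_\pm)$. Here $G_\pm$ is a simple cubic graph or a directed graph, as required. It has polynomial size and a layout of width at most $(b/g)w+O(1)$.

So $\#\varphi$ can be computed in time $\gamma^{bw/g}N^{O(1)}$, and therefore $2^\kappa\le\gamma^{b/g}$. By Equation \eqref{E:limit} this implies $q^\kappa\le\gamma$. Letting $\gamma\to\beta$ completes the proof.
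\end{proof}

\subsection{Pathwidth of cubic graphs}
The following comparison is a form of a result of Makedon and Sudborough \cite{MS}. We include a proof because we need the constructions to be efficient.

\begin{lemma}\label{L:pw}
The following can be done in polynomial time.
\begin{enumerate}
\item A layout of width $k$ can be turned into a path decomposition of width at most $k$.
\item If the maximum degree is at most three, a path decomposition of width $w$ can be turned into a layout of width at most $w+2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let the $i$th bag consist of the vertex $i$ and the left ends of the edges in the $(i-1)$st cut.

For (2) we may ignore isolated vertices. Assign to each edge a bag containing its ends, and number the edges in an order compatible with the order of their bags. Let $\tau(v)$ be the median of the numbers of the edges at $v$ if $v$ has degree three, and the least of these numbers otherwise. Then $v$ has at most one edge with number less than $\tau(v)$, and at most one with number greater than $\tau(v)$. Order the vertices by increasing $\tau$, breaking ties arbitrarily.

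Consider a cut. Let $t$ be the value of $\tau$ at the last vertex on its left, and let $B$ be the bag assigned to the edge numbered $t$. Take an edge of the cut, with number $j$, left end $u$ and right end $v$.

If $j>t$, then $\tau(u)\le t<j$. So $u\in B$, and this edge is the only edge at $u$ with number greater than $\tau(u)$. If $j<t$, then $j<t\le\tau(v)$. So $v\in B$, and this edge is the only edge at $v$ with number less than $\tau(v)$. Hence the edges of the cut with $j\ne t$ inject into $B$, and the cut has at most $|B|+1\le w+2$ edges.
\end{proof}

\begin{corollary}\label{C:cubic}
For graphs of maximum degree at most three, given with a path decomposition of width $w$, the number $\hc(G)$ can be computed in time $5^wN^{O(1)}$. The optimal base of this problem is $5^\kappa$, and it is the same for simple cubic graphs.
\end{corollary}
\begin{proof}
By Lemma \ref{L:pw}, for these graphs layouts and path decompositions can be converted into each other, and the width increases by at most two. Now apply Theorems \ref{T:algo} and \ref{T:main}.
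\end{proof}

\end{document}
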